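\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\CBF}{\mathcal{CBF}}

\title[Scaled ultraspherical zeros: a short proof]
{A short proof that scaled ultraspherical zeros are complete Bernstein functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z_{n,j}(\lambda)$ be the $j$-th largest positive zero of the
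ultraspherical polynomial $C_n^\lambda$. Castillo recently settled four
conjectures of Gautschi on the higher monotonicity of these zeros.
His theorem states that three scalings of the form
$\sqrt{\lambda+d}\,z_{n,j}(\lambda)$ are translates of complete Bernstein
functions, that the third has this property only for the largest zero,
and that the sign pattern proposed for $\lambda z_{n,j}(\lambda)$ is false.
We give a short proof of the whole theorem. For nonreal $\lambda$,
a three-term recurrence keeps $z_{n,j}^2$ off the ray $(-\infty,1]$.
The arguments of $z_{n,j}^2$ and $z_{n,j}^2-1$ are therefore bounded
harmonic functions, and only the signs of their boundary values are needed.
\end{abstract}

\maketitle

\section{Introduction}

The ultraspherical, or Gegenbauer, polynomials are defined by
$$
 (1-2xt+t^2)^{-\lambda}=\sum_{n=0}^{\infty}C_n^\lambda(x)t^n.
$$
At $\lambda=0$ we replace $C_n^\lambda$, $n\geq1$, by
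$\lim_{\lambda\to0}C_n^\lambda/\lambda$. With this convention, the zeros
are simple and lie in $(-1,1)$ whenever $\lambda>-1/2$
\cite[Theorem~3.3.1]{Szego}. We write the positive ones as
$$
 z_{n,1}(\lambda)>\cdots>z_{n,\lfloor n/2\rfloor}(\lambda),
$$
and we put $(a)_k=a(a+1)\cdots(a+k-1)$ and
$$
 d_n:=\frac{2n^2+1}{4n+2}=\frac n2-\frac14+\frac{3}{4(2n+1)}.
$$

Each positive zero decreases with $\lambda$. Ismail and Letessier
\cite{IsmailLetessier} asked whether multiplication by $\sqrt\lambda$
makes it increase, and Askey suggested the factor $\sqrt{\lambda+1}$.
Ahmed, Muldoon, and Spigler \cite{Ahmed} had shown that
$\sqrt{\lambda+d_n}\,z_{n,j}(\lambda)$ increases for $-1/2<\lambda\leq3/2$.
Elbert and Siafarikas \cite{ElbertSiafarikas} extended this to all
$\lambda>-1/2$, which answered both questions.

Gautschi \cite{Gautschi} then studied the higher derivatives numerically.
A function $q$ is \emph{completely monotone} on an open interval if
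$(-1)^rq^{(r)}\geq0$ there for all $r\geq0$. We summarise his conjectures
as they are formulated in \cite{Castillo}.

\begin{conjecture}[Gautschi, 2018]\label{conj}
The functions $\sqrt{\lambda+1}\,z_{n,j}(\lambda)$, for $n\geq3$ and
$\lambda>-1/2$, and $\sqrt{\lambda}\,z_{n,j}(\lambda)$, for $n\geq2$ and
$\lambda>0$, have completely monotone derivatives, with strict
inequalities. For $n\geq4$, the derivative of
$\sqrt{\lambda+d_n}\,z_{n,j}(\lambda)$ is completely monotone on
$(-1/2,\infty)$ exactly when $j=1$.
\end{conjecture}

A fourth conjecture concerns $\lambda z_{n,j}(\lambda)$. It predicts, in
particular, that the fourth derivative of $\lambda z_{4,1}(\lambda)$ is
negative for $\lambda>-1/2$.

Castillo \cite{Castillo} proved Conjecture~\ref{conj} in a stronger form
and disproved the fourth conjecture. Let $\CBF$ be the class of
\emph{complete Bernstein functions}, that is, of functions
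\begin{equation}\label{eq:CBF}
 f(s)=A+Bs+\int_{(0,\infty)}\frac{s}{s+t}\,\nu(\dd t),\quad s>0,
\end{equation}
where $A,B\geq0$ and $\nu$ is a positive measure with
$\int(1+t)^{-1}\nu(\dd t)<\infty$. The result we reprove is the following.

\begin{theorem}[Castillo]\label{thm:main}
Let $1\leq j\leq\lfloor n/2\rfloor$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n\geq3$, then $\sqrt{s+1/2}\,z_{n,j}(s-1/2)\in\CBF$.
\item If $n\geq2$, then $\sqrt{s}\,z_{n,j}(s)\in\CBF$.
\item If $n\geq4$, then $\sqrt{s+d_n-1/2}\,z_{n,1}(s-1/2)\in\CBF$.
\item If $n\geq4$ and $j\geq2$, then $\sqrt{\lambda+d_n}\,z_{n,j}(\lambda)$
does not have a completely monotone derivative on $(-1/2,\infty)$.
\item The function $K(\lambda)=\lambda z_{4,1}(\lambda)$ continues
analytically through $-1/2$, and $K^{(4)}(-1/2)=11/32$. Hence $K^{(4)}>0$
just to the right of $-1/2$, and the fourth conjecture is false.
\end{enumerate}
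Each function $f$ in \textup{(1)--(3)} has $\nu\neq0$, and so satisfies
$(-1)^rf^{(r+1)}(s)>0$ for all $r\geq0$ and $s>0$.
\end{theorem}

As in \cite{Castillo}, we continue the zeros to complex $\lambda$ and show
that the scaled zeros preserve the upper half-plane. Two changes make the
proof short. First, we apply the minimum principle to the \emph{argument}
of a scaled zero, not to its imaginary part. The argument is bounded, so no
growth estimates at the singular points and no expansion at infinity are
required. Secondly, we use that $z_{n,j}^2$ omits the whole ray
$(-\infty,1]$, and not only $(-\infty,0]$. Thus $\arg(z_{n,1}^2-1)$ is
defined throughout the half-plane, and it can only jump upwards as
$\lambda$ moves left through a collision of zeros. We then need not know
which branches collide, or in which directions. The discriminant formula
and the coefficient asymptotics of \cite{Castillo} are not needed either.

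Several ingredients have appeared before. The reality of the zeros of
$\lambda\mapsto C_n^\lambda(x)$ for imaginary $x$, and its link with
Meixner polynomials, are in \cite[Section~4]{Castillo}. For $x\in[-1,1]$,
Gribinski \cite{Gribinski} proved, by another method, that these zeros are
real and monotone in $x$, and found their behaviour at $x=\pm1$.
The rotation of a branch at a collision is the idea behind
\cite[Section~9]{Castillo}. The free shift $d$ and the Taylor-series
argument of Section~\ref{sec:negative} come from
\cite[Appendix~A.2]{Castillo}, which that paper attributes to ChatGPT.
Part~(5) is the calculation of \cite{Castillo} in another variable.
Studying a Pick function through its argument is classical; it underlies
the exponential representation in \cite[Chapter~6]{Schilling}.
No result of \cite{Castillo} or \cite{Gribinski} is assumed below.

Section~\ref{sec:tools} lists the textbook results that we use.
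Sections~\ref{sec:hyp}--\ref{sec:orientation} contain three lemmas on the
zeros. Parts (1)--(3) are proved together in Section~\ref{sec:positive},
part~(4) in Section~\ref{sec:negative}, and part~(5) in
Section~\ref{sec:linear}. Appendix~\ref{app}, which is not needed for
Theorem~\ref{thm:main}, finds the exact range of $d$ for the largest zero.

\section{Analytic preliminaries}\label{sec:tools}

Let $\Hh=\{\lambda\in\C:\Ima\lambda>0\}$. Arguments and square roots are
principal.

\subsection{Zero branches}
Let $P(\lambda,w)$ be a real polynomial. By the implicit-function theorem,
a simple zero $w_0$ of $P(\lambda_0,\cdot)$ extends uniquely to a
holomorphic zero near $\lambda_0$. If $\lambda_0$ and $w_0$ are real, this
zero is real for real $\lambda$. On a simply connected domain where the
degree in $w$ is constant and all zeros are simple, the zeros are
single-valued holomorphic functions. They are bounded near any point at
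which the leading coefficient does not vanish.

If $u\not\equiv0$ is an algebraic function, holomorphic in $\Hh$ and
bounded near $c\in\R$, then the Newton--Puiseux theorem
\cite[Theorem~VII.7]{Flajolet} gives $\gamma\neq0$ and $\alpha\geq0$ with
\begin{equation}\label{eq:Puiseux}
 u(\lambda)=\gamma(\lambda-c)^\alpha\bigl(1+o(1)\bigr),
 \quad \lambda\to c,\quad 0\leq\arg(\lambda-c)\leq\pi.
\end{equation}

\subsection{The Pick characterisation and the minimum principle}

\begin{theorem}[{\cite[Theorem~6.2]{Schilling}}]\label{thm:Pick}
A function $f:(0,\infty)\to[0,\infty)$ with a finite limit at $0$ lies in
$\CBF$ if and only if it extends holomorphically to
$\C\setminus(-\infty,0]$ with $\Ima f\geq0$ in $\Hh$.
\end{theorem}

\begin{theorem}[Lindel\"of; {\cite[Chapter~I, Lemma~1.1]{Garnett}}]
\label{thm:Lindelof}
Let $h$ be bounded and harmonic in $\Hh$. If $h$ has a nonnegative limit
at all but finitely many points of $\R$, then $h\geq0$ in $\Hh$.
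\end{theorem}

\section{Hyperbolicity in the parameter}\label{sec:hyp}

Fix $n\geq2$, and put $m=\lfloor n/2\rfloor$, $N=\lceil n/2\rceil$, and
$\beta=N-m+1/2$. By \cite[Eq.~(4.7.30)]{Szego},
$$
 C_n^\lambda(x)=\frac{(-1)^m(\lambda)_N}{m!}\,(2x)^{N-m}\,Q(\lambda,x^2),
$$
where
$$
 Q(\lambda,w):={}_2F_1(-m,\lambda+N;\beta;w)
 =\sum_{k=0}^m\frac{(-m)_k(\lambda+N)_k}{k!\,(\beta)_k}\,w^k.
$$
For $\lambda>-1/2$, including $\lambda=0$, the zeros of $Q(\lambda,\cdot)$
are thus the $m$ numbers $z_{n,j}(\lambda)^2$. The coefficient of $w^m$ is
$(-1)^m(\lambda+N)_m/(\beta)_m$. Moreover, by the Chu--Vandermonde identity,
\begin{equation}\label{eq:values}
 Q(\lambda,0)=1,\qquad
 Q(\lambda,1)=\frac{(-1)^m(\lambda+1/2)_m}{(\beta)_m}.
\end{equation}
The zeros of $Q(\cdot,1)$ are therefore $\lambda_j:=1/2-j$,
$1\leq j\leq m$.

\begin{lemma}\label{lem:hyp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
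\item For real $w\leq1$, $w\neq0$, the polynomial $Q(\cdot,w)$ has degree
$m$, and its zeros are real and simple.
\item For every $\lambda\in\C$, each zero $w\neq1$ of $Q(\lambda,\cdot)$
is simple. If $2\leq j\leq m$, then $Q_w(\lambda_j,1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w=1$ use \eqref{eq:values}. For $w<1$, put $t=-(\lambda+N)w$ and
$p_k=(\beta)_k\,{}_2F_1(-k,\lambda+N;\beta;w)$. Then $p_0=1$, and Gauss's
contiguous relation \cite[Eq.~(15.5.11)]{DLMF} reads
$$
 p_{k+1}=(t+\beta+2k-kw)\,p_k-k(k+\beta-1)(1-w)\,p_{k-1}.
$$
We have $k(k+\beta-1)(1-w)>0$ for $k\geq1$. Hence $p_m=(\beta)_mQ$ is the
characteristic polynomial, in $t$, of a real symmetric tridiagonal matrix
with nonzero off-diagonal entries. Such a matrix has real simple eigenvalues.

(ii) The hypergeometric equation is
$$
 w(1-w)Q_{ww}+\bigl(\beta-(\lambda+\beta+\tfrac12)w\bigr)Q_w
 +m(\lambda+N)Q=0.
$$
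A nonzero solution cannot have a double zero at an ordinary point
$w\neq0,1$, and $w=0$ is not a zero. At $w=1$ the equation becomes
$(\lambda+1/2)Q_w=m(\lambda+N)Q$, which gives the last assertion.
\end{proof}

\section{Geometry of the continued zeros}\label{sec:geometry}

\begin{lemma}\label{lem:branches}
The function $z_{n,j}^2$ extends to a holomorphic zero $w_j(\lambda)$ of
$Q(\lambda,\cdot)$ on $\C\setminus(-\infty,\lambda_j]$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $(\lambda_j,\infty)$, $w_j$ decreases from $1$ to $0$, and
$w_j'<0$. If $j\geq2$, then $w_j'(\lambda)\to-\infty$ as
$\lambda\downarrow\lambda_j$.
\item For nonreal $\lambda$, $w_j(\lambda)\notin(-\infty,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<w\leq1$, let $\Lambda_1(w)>\cdots>\Lambda_m(w)$ be the zeros of
$Q(\cdot,w)$. By Lemma~\ref{lem:hyp}(i), they are real-analytic on $(0,1]$,
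with $\Lambda_j'=-Q_w/Q_\lambda$ and $\Lambda_j(1)=\lambda_j$. By
Lemma~\ref{lem:hyp}(ii), $\Lambda_j'\neq0$ on $(0,1)$, so $\Lambda_j$ is
strictly monotone. Also $\Lambda_j'(1)=0$ for $j\geq2$.

Let $\lambda>-1/2$. Each of the $m$ numbers $z_{n,i}(\lambda)^2$ solves one
of the $m$ equations $\Lambda_j(w)=\lambda$, and each equation has at most
one solution. So every $\Lambda_j$ takes every value greater than $-1/2$.
Since $\lambda_j\leq-1/2$, it follows that $\Lambda_j$ decreases from
$+\infty$ to $\lambda_j$. Its inverse $w_j$ is real-analytic on
$(\lambda_j,\infty)$ and satisfies (i). The ordering of the $\Lambda_j$
gives $w_1>\cdots>w_m$ on $(-1/2,\infty)$, so $w_j=z_{n,j}^2$ there.

Now let $\lambda$ be nonreal. Then $Q(\lambda,\cdot)$ has degree $m$. It has
no zero in $(-\infty,1]$, by Lemma~\ref{lem:hyp}(i) and \eqref{eq:values},
and so all its zeros are simple. They therefore form $m$ holomorphic
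functions in $\Hh$. Just above $(\lambda_j,\infty)$, the local holomorphic
extension of $w_j$ coincides with one of them. This extends $w_j$ to $\Hh$,
and reflection extends it to the lower half-plane.
\end{proof}

By (ii), $\arg w_j$ and $\arg(w_j-1)$ are harmonic in $\Hh$, with values in
$(-\pi,\pi)$. Let $E\subset\R$ be the finite set of zeros of
$(\lambda+1/2)_m(\lambda+N)_m$. For $a\in\R\setminus E$, the polynomial
$Q(a,\cdot)$ has $m$ simple zeros, none equal to $0$ or $1$. Hence $w_j$
continues holomorphically from $\Hh$ through $a$, and both arguments extend
continuously to $a$, with values in $[-\pi,\pi]$. From now on, values at
real points are these limits from $\Hh$.

\section{Orientation of the largest zero}\label{sec:orientation}

\begin{lemma}\label{lem:orientation}
We have $\arg w_1(a)\geq0$ for all $a\in(-N,\infty)\setminus E$.
\end{lemma}

\begin{proof}
For $a>-1/2$ the argument is $0$. Put $\varphi=\arg(w_1-1)$. It suffices to
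prove that
\begin{equation}\label{eq:phi}
 \varphi\geq0\quad\text{on }(-N,-1/2)\setminus E.
\end{equation}
Indeed, if $\varphi(a)=0$ then $w_1(a)>1$, and if $\varphi(a)>0$ then
$\Ima w_1>0$ at the points of $\Hh$ near $a$.

Near any real $c>-N$ the zeros of $Q(\lambda,\cdot)$ are bounded, so
\eqref{eq:Puiseux} applies to $u=w_1-1$. Following $\varphi$ along a small
upper semicircle about $c$, we see that its one-sided limits on $\R$ exist
and satisfy
\begin{equation}\label{eq:jump}
 \varphi(c-)=\varphi(c+)+\pi\alpha,\qquad \alpha\geq0.
\end{equation}
Here $\alpha>0$ exactly when $w_1(c)=1$.

Take first $c=-1/2$. The zero $w_1(c)=1$ is simple, because the other $m-1$
zeros $w_j(c)$ lie in $(0,1)$. So $w_1$ is real on $\R$ near $c$, and
$\varphi$ takes only the values $-\pi,0,\pi$ there. Since
$\varphi(c-)>\varphi(c+)\geq-\pi$, we have $\varphi\geq0$ just to the left
of $-1/2$.

Now let $(c,-1/2)$ be the largest subinterval of $(-N,-1/2)$ of this form on
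which $\varphi\geq0$ off $E$, and suppose that $c>-N$. Then
$\varphi(c+)\geq0$, whilst $\varphi(c-)\leq0$ by maximality. By
\eqref{eq:jump}, $\alpha=0$ and both limits vanish. Thus $w_1(c)$ is real
and greater than $1$. It is a simple zero by Lemma~\ref{lem:hyp}(ii), so
$w_1$ stays real and greater than $1$ on $\R$ near $c$. Then $\varphi=0$ on
both sides of $c$, contrary to maximality.
\end{proof}

\section{The square-root scalings}\label{sec:positive}

For real $d$, put
$$
 G_{j,d}(\lambda):=\sqrt{\lambda+d}\,\sqrt{w_j(\lambda)}.
$$
By Lemma~\ref{lem:branches}, this function is holomorphic off the ray
$(-\infty,\max\{-d,\lambda_j\}]$. For
$\lambda>\sigma:=\max\{-d,-1/2\}$ it equals
$\sqrt{\lambda+d}\,z_{n,j}(\lambda)$.

\begin{theorem}\label{thm:positive}
Suppose that $j=1$ and $d<N$, or that $2\leq j\leq m$ and $d\leq j-1/2$.
Then $s\mapsto G_{j,d}(s+\sigma)$ belongs to $\CBF$, and its representing
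measure is nonzero.
\end{theorem}

\begin{proof}
In $\Hh$ we have $G_{j,d}=|G_{j,d}|e^{\ii h/2}$, where
$$
 h(\lambda):=\arg(\lambda+d)+\arg w_j(\lambda)
$$
is harmonic and $-\pi<h<2\pi$. Let $a\in\R\setminus E$. If $a<-d$, then
$h(a)=\pi+\arg w_j(a)\geq0$. If $a>-d$, then $h(a)=\arg w_j(a)$. This is
zero for $j\geq2$, since $a>\lambda_j$, and it is nonnegative for $j=1$, by
Lemma~\ref{lem:orientation}. Theorem~\ref{thm:Lindelof} gives
$0\leq h<2\pi$, so $\Ima G_{j,d}\geq0$ in $\Hh$. As $G_{j,d}$ is positive on
$(\sigma,\infty)$ and has a finite limit at $\sigma$,
Theorem~\ref{thm:Pick} applies.

If the measure were zero, $G_{j,d}$ would be affine. Since
$0<G_{j,d}(\lambda)<\sqrt{\lambda+d}$ for $\lambda>\sigma$, it would be a
constant $C>0$. Then $w_j=C^2/(\lambda+d)$ would be unbounded near $-d$.
But $-d>-N$ in both cases, so the zeros of $Q(\lambda,\cdot)$ are bounded
near $-d$.
\end{proof}

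\section{The remaining zeros}\label{sec:negative}

\begin{theorem}\label{thm:negative}
If $2\leq j\leq m$ and $d>j-1/2$, then $G_{j,d}'$ is not completely
monotone on $(-1/2,\infty)$.
\end{theorem}

\begin{proof}
Since $-d<\lambda_j$, the function $G=G_{j,d}$ is holomorphic in the disc
$|\lambda|<j-1/2$. If $G'$ were completely monotone, we would have
$$
 G'(-t)=\sum_{r=0}^\infty\frac{(-1)^rG^{(r+1)}(0)}{r!}\,t^r\geq0,
 \quad 0\leq t<j-\tfrac12.
$$
However, $G>0$ on $(\lambda_j,\infty)$, and Lemma~\ref{lem:branches}(i)
gives $2GG'=w_j+(\lambda+d)w_j'\to-\infty$ as
$\lambda\downarrow\lambda_j$.
\end{proof}

\section{The linear scaling}\label{sec:linear}

For $n=4$ we have
$Q=1-4(\lambda+2)w+\frac43(\lambda+2)(\lambda+3)w^2$.
Put $\lambda=-1/2+6t$ and solve the quadratic for $1/w$. The smaller root is
\begin{align*}
 z_{4,1}^{-2}&=3+12t-2\sqrt{1+10t+24t^2}\\
 &=(1+t)^2-5t^3+\tfrac{101}{4}t^4+O(t^5).
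\end{align*}
This is analytic and nonzero at $t=0$. Hence $z_{4,1}$ and $K$ are analytic
there, and
\begin{align*}
 z_{4,1}&=\frac1{1+t}+\frac{\frac52t^3-\frac{101}{8}t^4}{(1+t)^3}+O(t^5)\\
 &=1-t+t^2+\tfrac32t^3-\tfrac{153}{8}t^4+O(t^5).
\end{align*}
The coefficient of $t^4$ in $K=(-1/2+6t)z_{4,1}$ is
$153/16+9=297/16$. Therefore
\begin{equation}\label{eq:K}
 K^{(4)}\left(-\frac12\right)=\frac{4!}{6^4}\cdot\frac{297}{16}
 =\frac{11}{32}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Theorem~\ref{thm:positive} with $d=1$ and $d=0$;
note that $N\geq2$ when $n\geq3$. The second expression for $d_n$ shows that
$m-1/2<d_n<N$. So part~(3) is Theorem~\ref{thm:positive} with $j=1$ and
$d=d_n$, and part~(4) is Theorem~\ref{thm:negative} with $d=d_n$.
Part~(5) follows from \eqref{eq:K} and continuity. Finally, $\nu\neq0$ in
(1)--(3) by Theorem~\ref{thm:positive}, and differentiation of
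\eqref{eq:CBF} gives
$$
 (-1)^rf^{(r+1)}(s)\geq(r+1)!\int_{(0,\infty)}\frac{t}{(s+t)^{r+2}}\,
 \nu(\dd t)>0. \qedhere
$$
\end{proof}

\appendix
\section{The exact range of scales for the largest zero}\label{app}

For $j\geq2$, Theorems~\ref{thm:positive} and~\ref{thm:negative} recover the
threshold $d=j-1/2$ of \cite[Appendix~A.2]{Castillo}. For $j=1$, the range
$d\leq\lceil n/2\rceil$ is shown to be sufficient in
\cite[Appendix~A.3]{Castillo}, and the exact range is found there only for
$n=2,3$. A symmetry of $Q$ determines it in every degree.

\begin{proposition}
Let $n\geq2$ and $d\geq1/2$. Then $s\mapsto G_{1,d}(s-1/2)$ belongs to
$\CBF$ if and only if $d\leq n-1$.
\end{proposition}

\begin{proof}
The reflection $\lambda^*:=1/2-n-\overline\lambda$ preserves $\Hh$ and $E$.
Pfaff's transformation \cite[Eq.~(15.8.1)]{DLMF} gives
$$
 Q(\lambda,w)=(1-w)^m\,Q\Bigl(\frac12-n-\lambda,\frac{w}{w-1}\Bigr).
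$$
Hence
$$
 \widetilde w(\lambda):=
 \frac{\overline{w_1(\lambda^*)}}{\overline{w_1(\lambda^*)}-1}
$$
is a holomorphic zero of $Q(\lambda,\cdot)$ in $\Hh$, and so is one of the
$w_j$. As $\lambda\to\infty$, the polynomial $Q(\lambda,t/\lambda)$ tends to
${}_1F_1(-m;\beta;t)$. This is a multiple of a Laguerre polynomial, with
zeros $t_1>\cdots>t_m>0$. Thus $\lambda w_j(\lambda)\to t_j$ as
$\lambda\to\infty$ in $\overline{\Hh}$, the labels being fixed by the order
on the positive axis. It follows that
$\lambda\widetilde w(\lambda)\to t_1$, so $\widetilde w=w_1$.

Consequently $\Ima w_1(\lambda)$ and $\Ima w_1(\lambda^*)$ have the same
sign in $\Hh$. Also, for $a\in\R\setminus E$, we have $w_1(a)>1$ if and only
if $w_1(a^*)>1$. The reflection maps $(1-n,-N)$ into $(-N,-1/2)$, so
\eqref{eq:phi} holds on $(1-n,-N)\setminus E$ as well. Therefore
$\arg w_1\geq0$ on $(1-n,\infty)\setminus E$, and the first paragraph of the
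proof of Theorem~\ref{thm:positive} applies whenever $d\leq n-1$.

If $a<1-n$, then $a^*>-1/2$, so $0<w_1(a^*)<1$ and $w_1'(a^*)<0$. Hence
$w_1(a)<0$, and $\Ima w_1<0$ at the points of $\Hh$ near $a$. Thus
$\arg w_1(a)=-\pi$. For $d>n-1$ this gives $h=-\pi$ on $(-d,1-n)$, so
$\Ima G_{1,d}<0$ just above that interval. Theorem~\ref{thm:Pick} then
excludes membership of $\CBF$.
\end{proof}

\end{document}
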